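\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\HH}{\mathbb{H}^N}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}
\title[The threshold for the doubly sharp Poincar\'e--Sobolev inequality]{The threshold exponent for the doubly sharp Poincar\'e--Sobolev inequality on hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the set of exponents $1<p<N$ for which the Sobolev inequality on $\HH$, $N\geq3$, keeps its Euclidean constant $S(N,p)$ after the whole spectral gap $\left(\frac{N-1}{p}\right)^p$ is subtracted. This set is an interval $[p_N,N)$. We have $p_3=2$ and $2<p_N\leq\frac{4N}{2N-1}$ for $N\geq4$. Moreover, $p_N-2\sim\frac{\mathfrak c}{N\ln N}$ as $N\to\infty$, where $\mathfrak c>0$ is given by the sharp constant of a logarithmic Sobolev inequality on the half line. The main tool is a monotonicity theorem: the best Poincar\'e--Sobolev constant, divided by $S(N,p)$, is nondecreasing in $p\geq2$. Its proof works for any isoperimetric profile.
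\end{abstract}
\maketitle

\section{Introduction}

This paper is about the range of $p$ in which the sharp Poincar\'e inequality and the sharp Sobolev inequality on the hyperbolic space can be added together.

Let $\HH$, $N\geq3$, be the hyperbolic space of curvature $-1$. We write $r$ for the distance to a fixed origin, so that $dV_{\mathbb H}=\sinh^{N-1}r\,dr\,d\sigma$. For $1<p<N$ we put
\[
p^*=\frac{Np}{N-p},\qquad p'=\frac{p}{p-1},\qquad \beta=\frac{N-1}{p},\qquad \alpha=\frac{N-p}{p},\qquad \nu=\frac1\alpha .
\]
Note that $p^*=p(1+\nu)$. By Aubin \cite{Aub} and Talenti \cite{Tal}, the best constant in $\|\nabla U\|_p\geq S(N,p)\|U\|_{p^*}$ on $\mathbb R^N$ is
\begin{equation}\label{eq:S}
S(N,p)=\sqrt\pi\,N^{\frac1p}\left(\frac{N-p}{p-1}\right)^{1-\frac1p}\left[\frac{\Gamma(N/p)\,\Gamma(N+1-N/p)}{\Gamma(N)\,\Gamma(1+N/2)}\right]^{\frac1N},
\end{equation}
and $U(x)=(1+|x|^{p'})^{-\alpha}$ is an extremal.

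\subsection{The doubly sharp inequality.}
The bottom of the spectrum of the $p$-Laplacian on $\HH$ is $\beta^p$. We study the inequality
\begin{equation}\label{eq:PS}
\int_{\HH}|\nabla_{\mathbb H}u|^pdV_{\mathbb H}-\left(\frac{N-1}{p}\right)^p\int_{\HH}|u|^pdV_{\mathbb H}\geq S(N,p)^p\left(\int_{\HH}|u|^{p^*}dV_{\mathbb H}\right)^{\frac{p}{p^*}}
\end{equation}
for all $u\in C_c^\infty(\HH)$, or equivalently for all $u\in D^{1,p}(\HH)$. Neither constant can be increased.

For $p=2$, \eqref{eq:PS} is true when $N=3$, by Benguria, Frank and Loss \cite{BFL}. It is false when $N\geq4$, by Hebey \cite{Heb}, see also \cite{TT}. Nguyen \cite{Ng} proved it for $N\geq4$ and $p\geq\frac{2N}{N-1}$, and asked for the sharp lower bound on $p$. Do, Ganguly, Lam and Lu \cite{DGLL} added the ranges $2\leq p<3$ for $N=3$ and $p\geq\frac{1+\sqrt{13}}2$ for $N=4$. They also showed that \eqref{eq:PS} is false for $p<\min\{2,\sqrt N\}$.

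Most recently, Sarkar \cite{Sar} proved \eqref{eq:PS} for $N\geq4$ and $p>\frac{2N}{N-1}-\epsilon_N$, with an unspecified $\epsilon_N>0$. He disproved it for $N=3$ and $p$ near $\sqrt3$, and he showed that there is never an extremal in $D^{1,p}(\HH)$. After these works an interval of exponents remained undecided in each dimension. In particular, \cite{Sar} leaves open whether \eqref{eq:PS} can hold for one exponent and fail for a larger one.

\subsection{Main results.}
Our first theorem says that there is exactly one transition.

\begin{theorem}\label{thm:main}
For every $N\geq3$ there is a number $p_N$ such that, for $1<p<N$,
\[
\eqref{eq:PS}\ \text{holds}\quad\Longleftrightarrow\quad p\geq p_N .
\]
We have $p_3=2$, and $2<p_N\leq\frac{4N}{2N-1}$ for $N\geq4$.
\end{theorem}

The upper bound is $2+\frac{2}{2N-1}$, while Nguyen's exponent is $2+\frac2{N-1}$. For $N=4$ it is $\frac{16}7<\frac{1+\sqrt{13}}2$.

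Theorem \ref{thm:main} rests on a comparison between different exponents. For $0<h\leq N-1$, let $\mathcal C_h(N,p)\geq0$ be the best constant in
\[
\|\nabla_{\mathbb H}u\|_p^p-\left(\frac hp\right)^p\|u\|_p^p\geq\mathcal C_h(N,p)^p\|u\|_{p^*}^p,\qquad u\in C_c^\infty(\HH).
\]

\begin{theorem}\label{thm:mono}
Let $N\geq3$ and $0<h\leq N-1$. Then $p\mapsto\mathcal C_h(N,p)/S(N,p)$ is nondecreasing on $[2,N)$.
\end{theorem}

For example, the case $N=3$, $2<p<3$ of \cite{DGLL} is a consequence of \cite{BFL}. Also, $\mathcal C_h(N,2)=S(N,2)$ for $h^2=N(N-2)$ by conformal invariance \cite{Heb}. This gives the following substitute for \eqref{eq:PS} when $2\leq p<p_N$.

\begin{corollary}
For $2\leq p<N$, \eqref{eq:PS} holds with $\sqrt{N(N-2)}$ in place of $N-1$.
\end{corollary}

We do not have a closed formula for $p_N$ when $N\geq4$, but we find its exact asymptotic behaviour. Let $\cH(f)=\int_0^\infty\big(f'^2-\frac{f^2}{4y^2}\big)dy$ and
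\[
\Theta_0=\inf\left\{\cH(f)-\int_0^\infty f^2\ln f^2\,dy:\ f\in C_c^\infty(0,\infty),\ \int_0^\infty f^2dy=1\right\}.
\]

\begin{theorem}\label{thm:asym}
The number $\mathfrak c=4+2\ln\pi-4\Theta_0$ is finite and larger than $\frac12$, and
\[
p_N=2+\frac{\mathfrak c+o(1)}{N\ln N}\qquad\text{as }N\to\infty .
\]
\end{theorem}

\subsection{Ideas of the proofs.}
Theorem \ref{thm:mono} is an analogue of Lindqvist's theorem \cite{Lin} that $p\lambda_p^{1/p}$ increases with $p$, where $\lambda_p$ is the first eigenvalue of the $p$-Laplacian. That theorem follows from the H\"older inequality, which is too lossy to keep the constant $S(N,p)$. We differentiate the quotient in $p$ at a minimizer $u$ of a one-dimensional problem. The derivative is an entropy. To bound it, we compare $u$ with a family of competitors which would be the dilations of $u$ in the Euclidean case. This yields a differential inequality in the parameter of the family. The idea of getting such an inequality from Aubin--Talenti functions is due to Ledoux \cite{Led}, who used it to estimate the volume of balls. Here the competitors are built from $u$ instead of the distance, and an auxiliary flux absorbs the Poincar\'e term. For $p=2$ this flux corresponds to the ground state transform.

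After Theorem \ref{thm:mono}, the upper bound for $p_N$ has to be checked at one exponent only. For this we follow the scheme of \cite{DGLL}, namely a change of function and their tangent line inequality, with a different change of function. The constant $\mathfrak c$ comes from the familiar fact that Sobolev inequalities turn into logarithmic ones in high dimension.

\medskip
The remaining sections are as follows.
\begin{itemize}
\item[Section 2:] Elementary inequalities and radial functions.
\item[Section 3:] The proof of Theorem \ref{thm:mono}.
\item[Section 4:] The inequality at $p=\frac{4N}{2N-1}$.
\item[Section 5:] The case $p<2$, and the proof of Theorem \ref{thm:main}.
\item[Section 6:] The proof of Theorem \ref{thm:asym}.
\end{itemize}

\section{Elementary inequalities and radial functions}

\begin{lemma}\label{lem:tan}
Let $p\geq2$, $0\leq d\leq A$ and $0\leq\chi\leq1$. Then for all $a\geq0$,
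\[
a^p-\chi|a-d|^p\geq A^p-\chi(A-d)^p+p\left[A^{p-1}-\chi(A-d)^{p-1}\right](a-A).
\]
\end{lemma}

For $\chi=1$ this is \cite[Lemma 2.1]{DGLL}, with $\xi=d$, $\eta=d-a$ and $\eta_0=d-A$. For $\chi=0$ it is the convexity of $a^p$. Both sides are affine in $\chi$.

\begin{lemma}\label{lem:R}
Let $p\geq2$ and $\cR(x)=|1-x|^p-1+px$. Then
\begin{itemize}
\item[(i)] $\cR(x)\geq x^2$ for all $x\in\mathbb R$;
\item[(ii)] $\cR(tx)\leq t^{p'}\cR(x)$ for $x\leq1$ and $0\leq t\leq1$;
\item[(iii)] $C^p\cR(x/C)\geq\cR(x)$ for $C\geq1$ and $x\leq C$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By the Bernoulli inequality, $|1-x|^p\geq1+\frac p2(x^2-2x)$.

(ii) With $y=1-x\geq0$, we have
\[
\tfrac1{p'}\,x\cR'(x)-\cR(x)=y+(p-2)y^p-(p-1)y^{p-1}\geq0
\]
by the inequality of means. So $t^{-p'}\cR(tx)$ is nondecreasing in $t\in(0,1]$.

(iii) Use Lemma \ref{lem:tan} with $\chi=1$, $a=C-x$, $A=C$ and $d=C-1$.
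\end{proof}

We call $u$ \emph{admissible} if it is radial, nonincreasing, Lipschitz, compactly supported and constant near the origin. By the P\'olya--Szeg\"o principle on $\HH$ \cite{Bae} and truncation, $\mathcal C_h(N,p)$ can be computed with admissible functions. Put $K_p=|\mathbb S^{N-1}|^{-p/N}S(N,p)^p$. For radial functions, \eqref{eq:PS} reads
\begin{equation}\label{eq:rad}
\int_0^\infty\left(|u'|^p-\beta^p|u|^p\right)\sinh^{N-1}r\,dr\geq K_p\left(\int_0^\infty|u|^{p^*}\sinh^{N-1}r\,dr\right)^{p/p^*}.
\end{equation}
The Euclidean inequality for $U(x)=|x|^{-\alpha}g(-\ln|x|)$ reads
\begin{equation}\label{eq:cyl}
\int_{\mathbb R}|\alpha g+g_z|^pdz\geq K_p\left(\int_{\mathbb R}|g|^{p^*}dz\right)^{p/p^*}.
\end{equation}

\section{Monotonicity in $p$ -- Proof of Theorem \ref{thm:mono}}

\subsection{A one-dimensional theorem.}
Let $L,h>0$, and let $I$ be any positive continuous function on $[0,L]$. Put
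\[
E_p(f)=\int_0^L\left(I^p|f'|^p-\left(\tfrac hp\right)^p|f|^p\right)dV,\qquad
\mu(p)=\inf\frac{E_p(f)}{\|f\|_{p^*}^p},
\]
where the infimum is over nonzero $f\in W^{1,p}(0,L)$ with $f(L)=0$.

\begin{theorem}\label{thm:1d}
If $2\leq p_1<p_2<N$ and $\mu(p_1)>0$, then $\mu(p_2)>0$ and
\[
\frac{\mu(p_2)^{1/p_2}}{S(N,p_2)}\geq\frac{\mu(p_1)^{1/p_1}}{S(N,p_1)}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:mono}]
We may assume $\mathcal C_h(N,p_1)>0$. Let $I_{\mathbb H}(V)$ be the perimeter of the geodesic ball of volume $V$. If $u=f(V)$ is a radial function written in terms of this volume, then $\|u\|_q=\|f\|_q$ and $\|\nabla_{\mathbb H}u\|_p=\|I_{\mathbb H}f'\|_p$. So for $I=I_{\mathbb H}+\varepsilon$ and any $L$ we have $\mu(p_1)\geq\mathcal C_h(N,p_1)^{p_1}$. Theorem \ref{thm:1d} gives a lower bound for $\mu(p_2)$ which does not depend on $\varepsilon$ and $L$. We apply it to an admissible function and let $\varepsilon\to0$.
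\end{proof}

\subsection{A comparison with the beta distribution.}
Let $\psi=\Gamma'/\Gamma$.

\begin{lemma}\label{lem:beta}
Let $\mathsf P$ and $\mathsf M$ be probability measures on $(0,v_0]$ with $\int\ln v\,d\mathsf P=\psi(\alpha)-\psi(N)$. For $b>-1/v_0$ let
\[
A(b)=\int(1+bv)^{-N}d\mathsf P,\qquad B(b)=\int(1+bv)^{-N}d\mathsf M .
\]
Assume that $B=A+\nu bA'\leq A^{1+\nu}$, and that $A(b)\to\infty$ as $b\downarrow-1/v_0$. Then $v_0\leq1$ and
\[
\int\ln\frac{1-v}{v}\,d\mathsf P\geq\psi(N-\alpha)-\psi(\alpha),\qquad \int\frac{d\mathsf M}{v}\leq(N-1)\nu .
\]
\end{lemma}

\begin{proof}
Let $\mathsf P_0$ be the beta distribution with parameters $(\alpha,N-\alpha)$. Its function $A$ is $A_0(b)=(1+b)^{-\alpha}$. The $\mathsf P_0$-means of $\ln v$ and $\ln(1-v)$ are $\psi(\alpha)-\psi(N)$ and $\psi(N-\alpha)-\psi(N)$.

Write $A=(1+b\rho(b))^{-\alpha}$. The function $\rho=(A^{-\nu}-1)/b$ is positive and smooth, also at $b=0$, and
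\[
b^2\rho'=1-B/A^{1+\nu}\geq0 .
\]
By Frullani's formula,
\begin{equation}\label{eq:fru}
\int_0^\infty(A-A_0)\frac{db}b=\int\ln v\,d\mathsf P_0-\int\ln v\,d\mathsf P=0 .
\end{equation}
Hence $\rho(b_0)=1$ for some $b_0>0$. So $\rho\leq1$ to the left of $b_0$, and $\rho\geq1$ to the right.

For $-\min\{1,1/v_0\}<b<0$ this gives $A\leq A_0$. Since $A$ blows up at $-1/v_0$, we get $v_0\leq1$. Expanding in powers of $v$, we see that
\[
-\ln(1-v)=\int_0^1\left[(1-bv)^{-N}-1\right](1-b)^{N-1}\frac{db}b .
\]
Therefore $\int\ln(1-v)\,d\mathsf P\geq\int\ln(1-v)\,d\mathsf P_0$, and the first inequality follows.

The second inequality is the same as $\int_0^\infty B\,db\leq\nu$. Suppose that $\nu<1$. We have $(A-A_0)(1-b_0/b)\leq0$ for all $b>0$, so \eqref{eq:fru} gives $\int_0^\infty A\leq\int_0^\infty A_0=\frac\nu{1-\nu}$. Also $bA\to0$ at infinity. Thus $\int_0^\infty B=(1-\nu)\int_0^\infty A\leq\nu$.

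Suppose that $\nu\geq1$. From $B=A^{1+\nu}(1-b^2\rho')$ and $-\nu A'=A^{1+\nu}(b\rho)'$ we get, for $b>0$,
\[
\frac{d}{db}\,\frac{\nu(1-A)}{\rho}-B=\frac{\rho'A}{\rho^2}\left[A^{-\nu}-1-\nu\left(A^{-1}-1\right)\right]\geq0 .
\]
So $\int_0^bB\leq\nu(1-A(b))/\rho(b)\leq\nu$ for all $b\geq b_0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:1d}.}
\emph{Step 1: reduction to a derivative.}
The infimum $\mu(p)$ is attained, because $W^{1,p}(0,L)$ embeds compactly in $C[0,L]$. The function $\mu$ is upper semicontinuous, since Lipschitz functions are dense. It is also lower semicontinuous. Indeed, let $q_j\to p$, and let $u_j$ be minimizers for $q_j$ with $\|u_j\|_{q_j^*}=1$. A subsequence converges to some $u$ uniformly, and weakly in $W^{1,q}$ for all $q<p$. The H\"older inequality and $q\uparrow p$ give $\|Iu'\|_p\leq\liminf\|Iu_j'\|_{q_j}$.

Fix $p\in[2,N)$ with $\mu(p)>0$, and a minimizer $u\geq0$. We will prove that
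\begin{equation}\label{eq:goal}
J'(p)>0,\qquad\text{where}\quad J(q)=\frac1q\ln E_q(u)-\ln\|u\|_{q^*}-\ln S(N,q).
\end{equation}
Then $\mu^{1/q}/S(N,q)$ takes smaller values just to the left of $p$ than at $p$. So on any interval $[p_1,p_3]$ where $\mu>0$, this continuous function has its minimum at $p_1$. In particular $\mu$ cannot reach $0$ on $[p_1,N)$, and the theorem follows.

Put $\lambda=(h/p)^p$. After multiplying $u$ by a constant, the Euler--Lagrange equation is
\[
-I^p|u'|^{p-2}u'(V)=\int_0^V\left(\lambda u^{p-1}+u^{p^*-1}\right),\qquad M:=\int_0^Lu^{p^*}=E_p(u).
\]
So $u\in C^1[0,L]$ is strictly decreasing, and $|u'|\asymp V^{1/(p-1)}$. We use $\tau=-\ln u\in(\tau_0,\infty)$ as a variable, and we set
\[
G=I^p|u'|^p,\quad \Phi=I^p|u'|^{p-1}u,\quad \xi=\frac{\lambda u^p}G,\quad \eta=\frac{u^{p^*}}G,\quad R=\frac\eta\xi=\frac{e^{-k\tau}}\lambda,
\]
where $k=p^*-p=p\nu$. Then
\[
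\Phi\,d\tau=G\,dV,\qquad \Phi_\tau=(\xi+\eta-1)\Phi,\qquad \int\eta\Phi\,d\tau=\int(1-\xi)\Phi\,d\tau=M .
\]
We have $\Phi\asymp V$ near $V=0$ and $\Phi=O(e^{-\tau})$ near $V=L$. Hence the integrations by parts below have no boundary terms. All the logarithms below are $O(1+|\ln V|+|\ln(L-V)|)$, so they are integrable.

\smallskip
\emph{Step 2: the derivative.}
Put $\omega=(p-1)\nu=k-\nu$ and
\[
c=\frac{N-p}{N(p-1)}=\frac1{p-1+\omega},\qquad \kappa=\ln c+\psi(N-\alpha)-\psi(\alpha).
\]
By \eqref{eq:S} and $\psi(\alpha+1)=\psi(\alpha)+\nu$, we have $p^2\partial_p\ln S(N,p)=\kappa-k-p$. Differentiating the other two terms of $J$, we find
\[
p^2MJ'(p)=\int\left[\ln G-\xi\ln(\xi G)-\eta\ln(\eta G)+p\xi\right]\Phi\,d\tau-(\kappa-k-p)M .
\]
Now $\ln(\xi G)=\ln\lambda-p\tau$, and $\int(1-\xi-\eta)(\ln\lambda-p\tau)\Phi\,d\tau=-p\int\Phi\,d\tau$. Therefore
\begin{equation}\label{eq:der}
p^2MJ'(p)=\int\left[-\ln\xi-\eta\ln R\right]\Phi\,d\tau-(\kappa-k)M .
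\end{equation}

\emph{Step 3: an auxiliary flux.}
We claim that there is a function $\sigma$ on $(\tau_0,\infty)$ with
\begin{equation}\label{eq:flux}
(\sigma\Phi)_\tau=(\eta-\sigma^p)\Phi,\qquad \theta:=\frac R{1+R}\leq\sigma\leq1 .
\end{equation}
To see this, consider the problem
\[
\frac{d\Psi}{dV}=u^{p^*}-\min\{1,\Psi_+/\Phi\}^p\,G,\qquad\Psi(0)=0 .
\]
Since $G(0)=0$, the right side is bounded and continuous on $[0,L)\times\mathbb R$. So a solution exists. The right side is nonincreasing in $\Psi$, so the comparison principle holds. The function $\Phi$ is a supersolution, because $\Phi'=\lambda u^p+u^{p^*}-G$. The function $\theta\Phi$ is a subsolution, because $\theta$ decreases and $\theta\Phi'=u^{p^*}-\theta G\leq u^{p^*}-\theta^pG$. Thus $\sigma=\Psi/\Phi$ satisfies \eqref{eq:flux}.

Write $s=\sigma^p$. By \eqref{eq:flux}, $\int s\Phi\,d\tau=M$, and every Lipschitz function $w$ of $\tau$ satisfies
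\begin{equation}\label{eq:ibp}
\int\eta\,w\,\Phi\,d\tau=\int(sw-\sigma w_\tau)\Phi\,d\tau .
\end{equation}
Define
\[
v=v_0\exp\left(-\nu\int_{\tau_0}^\tau\sigma^{p-1}\right).
\]
Let $\mathsf P$ and $\mathsf M$ be the distributions of $v$ under the probability measures $s\Phi\,d\tau/M$ and $\eta\Phi\,d\tau/M$. We choose $v_0$ so that $\int\ln v\,d\mathsf P=\psi(\alpha)-\psi(N)$. By \eqref{eq:ibp}, for $F\in C^1[0,v_0]$,
\begin{equation}\label{eq:PM}
\int F\,d\mathsf M=\int(F+\nu vF')\,d\mathsf P .
\end{equation}
In particular $B=A+\nu bA'$, in the notation of Lemma \ref{lem:beta}. Near $V=0$ we have $sG\asymp V^{p'}$ and $v_0-v\asymp V^{p'}$. Since $V^{-(N-1)p'}$ is not integrable, $A(b)\to\infty$ as $b\downarrow-1/v_0$.

\smallskip
\emph{Step 4: the competitors.}
For $b>-1/v_0$ let $H=(1+bv)^{-\alpha}$ and $x=\frac{bv}{1+bv}<1$. Then $H_\tau=\sigma^{p-1}xH$, and
\begin{align*}
E_p(uH)&=\int H^p\left[(1-\sigma^{p-1}x)^p-\xi\right]\Phi\,d\tau\\
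&=\int H^p\left[\cR(\sigma^{p-1}x)+1-\xi\right]\Phi\,d\tau-\int(H^p)_\tau\Phi\,d\tau
=\int H^p\left[\cR(\sigma^{p-1}x)+\eta\right]\Phi\,d\tau .
\end{align*}
By Lemma \ref{lem:R}(ii), $\cR(\sigma^{p-1}x)\leq s\cR(x)$. By \eqref{eq:PM}, $\int H^pd\mathsf M=\int H^p(1-px)\,d\mathsf P$. So
\[
E_p(uH)\leq M\int H^p(1-x)^pd\mathsf P=MA(b),\qquad \int_0^L(uH)^{p^*}dV=MB(b).
\]
Since $u$ is a minimizer, $B\leq A^{p^*/p}=A^{1+\nu}$. Thus Lemma \ref{lem:beta} applies. Put
\[
Y=cR\,\frac{1-v}v>0 .
\]
As $(N-1)\nu-1=1/c$, the two conclusions of the lemma are
\begin{equation}\label{eq:two}
\int s\ln\frac YR\;\Phi\,d\tau\geq\kappa M,\qquad \int\xi Y\,\Phi\,d\tau\leq M .
\end{equation}

\emph{Step 5: the sign of the derivative.}
We insert in \eqref{eq:der} the identity \eqref{eq:ibp} for $w=\ln R$, and the first inequality of \eqref{eq:two}. This gives
\[
p^2MJ'(p)\geq\int\left[-\ln\xi-s\ln Y-k(\sigma-s)\right]\Phi\,d\tau .
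\]
Now take the Lipschitz function $w=\left(\omega-\ln\frac{cR}v\right)_+$. From $\ln t\leq t-1$ with $t=\xi(1+Y+Rw)$ we have
\[
-\ln\xi\geq\ln(1+Y)+(1-\xi-\xi Y)-\eta w .
\]
The middle term has a nonnegative integral against $\Phi\,d\tau$, by \eqref{eq:two}. For the last term we use \eqref{eq:ibp}. Hence
\[
p^2MJ'(p)\geq\int\Lambda\,\Phi\,d\tau,\qquad \Lambda=\ln(1+Y)-s\ln Y-k(\sigma-s)-sw+\sigma w_\tau .
\]

On the set $\{w>0\}$ we have $w_\tau=k-\nu\sigma^{p-1}$ and $w+\ln Y=\omega+\ln(1-v)$. So there
\[
\Lambda=\ln(1+Y)-s\ln(1-v)>0 .
\]
This set contains all large $\tau$, since the derivative of $-\ln(cR/v)$ is at least $\omega$.

On the set $\{w=0\}$ we have $w_\tau=0$ almost everywhere, and $Y+cR=cR/v\geq e^\omega$. If $s=1$, then $\Lambda>0$. Let $s<1$. The Young inequality gives $k(\sigma-s)=\omega p'(\sigma-s)\leq\omega(1-s)$. The concavity of the logarithm gives
\[
\ln(1+Y)\geq s\ln Y+(1-s)\ln\left(Y+\frac1{1-s}\right).
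\]
So $\Lambda\geq0$ once we know that $Y+\frac1{1-s}\geq e^\omega$. Note that $1-s\leq p(1-\sigma)$, and that $R\leq\frac\sigma{1-\sigma}$ by \eqref{eq:flux}. If $p\sigma\leq p-1+\omega$, then $(1-s)cR\leq cp\sigma\leq1$, and so $Y+\frac1{1-s}\geq Y+cR\geq e^\omega$. Otherwise $1-s\leq p(1-\sigma)<1-\omega\leq e^{-\omega}$, which is again enough. This proves \eqref{eq:goal}. \qed

\section{The inequality at $p=\frac{4N}{2N-1}$}

From now on we write $S=\sinh r$, $C=\cosh r$, $T=\tanh r$ and $\delta=p-2$.

\begin{proposition}\label{prop:up}
If $N\geq4$ and $p=\frac{4N}{2N-1}$, then \eqref{eq:PS} holds.
\end{proposition}

\begin{proof}
For this exponent $\delta=\frac p{2N}=\frac2{2N-1}$. Put
\[
q=\frac1{p'}=\beta-\alpha=\frac{2N+1}{4N},\qquad j=\frac\alpha{2N}=\frac{2N-5}{8N},\qquad \varphi=\frac S{\sqrt C}.
\]

\emph{Step 1: the change of function.}
For admissible $u$, let $z=\int_r^\infty dr/\varphi$ and $g(z)=uS^\alpha C^{-j}$, and extend $g$ by zero to $z\leq0$. Let $a=-u'/u\geq0$ and $\varrho=u^pS^{N-1}$ on the set $\{u>0\}$. Then
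\[
\int g^{p^*}dz=\int u^{p^*}S^{N-1}dr,\qquad \int|\alpha g+g_z|^pdz=\int\chi|a-d|^p\varrho\,dr,
\]
where $\chi=C^{\delta-p/2}\leq1$ and $d=\alpha\coth r-jT-\alpha/\varphi$. By \eqref{eq:cyl}, it is enough to prove
\begin{equation}\label{eq:enough}
\int\left(a^p-\chi|a-d|^p-\beta^p\right)\varrho\,dr\geq0 .
\end{equation}
We have $\varphi d=\alpha\sqrt C\left[1-\frac{T^2}{2N}-(1-T^2)^{1/4}\right]\geq0$. Let $A=\beta\coth r$ and $b=A-d$. Then
\[
b=\frac P\varphi,\qquad P=\alpha+Q,\qquad Q=\sqrt C\,(q+jT^2)\geq q,
\]
and $P\leq\varphi A=\beta\sqrt C$. We apply Lemma \ref{lem:tan} and integrate by parts, using $\varrho'=-p(a-A)\varrho$. The boundary term is $O(r^{N-p})$ at the origin. So the integral in \eqref{eq:enough} is at least $\int W\varrho\,dr$, where
\[
W=A^p+(A^{p-1})'-\beta^p-\chi b^p-(\chi b^{p-1})'.
\]

\emph{Step 2: a lower bound for $W$.}
Let $F(t)=p\alpha t^{p-1}-(p-1)t^p$, so that $F(\beta)=\beta^p-(p-1)\beta^{p-1}$. Since $\chi\varphi^{-p}=C^\delta S^{-p}$ and $\varphi\,(\ln(\chi\varphi^{1-p}))'=-pQ$, we have
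\[
S^pC^{-\delta}W=\beta^pS^2(1-T^\delta)+F(\beta)-F(P)-(p-1)P^\delta\varphi Q'.
\]
For $t\leq Q$ we have $\alpha+t\geq Pt/Q$. Hence
\[
F(\beta)-F(P)=p(p-1)\int_q^Q(\alpha+t)^\delta t\,dt\geq(p-1)P^\delta(Q^2-q^2).
\]
Put $y=1/C\in(0,1)$, so that $T^2=1-y^2$. Differentiating $Q$, we find
\[
\varphi Q'-Q^2+q^2=\frac{T^2}y\,Z(y),\qquad Z(y)=k_0-k_1(1-y^2)-k_2\frac{1-y}{1+y},
\]
where $k_0=\frac1p\left(\frac q2+2j\right)$, $k_1=\frac32j+j^2$ and $k_2=\frac{q^2}2$. The binomial series gives $S^2(1-T^\delta)\geq\frac\delta2T^2\left(1+\frac{2-\delta}4y^2\right)$. Also $P^\delta\leq\beta^\delta y^{-\delta/2}$. So $W\geq0$ provided that
\begin{equation}\label{eq:last}
(p-1)\,y^{-p/2}Z(y)\leq\frac{\beta^2\delta}2\left(1+\frac{2-\delta}4y^2\right).
\end{equation}

\emph{Step 3: proof of \eqref{eq:last}.}
For $m\geq1$ we have $y^m\geq1-m(1-y)$. Therefore
\begin{equation}\label{eq:Z}
k_0y^m-Z(y)\geq(1-y)\left[k_1(1+y)+\frac{k_2}{1+y}-mk_0\right]\geq(1-y)\left[2\sqrt{k_1k_2}-mk_0\right].
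\end{equation}

Let $N\geq5$. Then $\frac18\leq j\leq\frac14$, and on this interval $\sqrt{3j}\geq2j+\frac14$. Since $q\geq\frac12$, we get $2\sqrt{k_1k_2}\geq q\sqrt{3j}\geq j+\frac q4=\frac p2k_0$. So $Z\leq k_0y^{p/2}$. Now \eqref{eq:last} follows from
\[
(p-1)k_0=\frac{3(2N+1)(2N-3)}{32N^2}\leq\frac{(N-1)^2(2N-1)}{16N^2}=\frac{\beta^2\delta}2,
\]
which holds because $3(2N-1)\leq2(N-1)^2$.

Let $N=4$. Then $p=\frac{16}7$, $k_0=\frac{105}{512}$, $k_1=\frac{153}{1024}$ and $k_2=\frac{162}{1024}$. So $2\sqrt{k_1k_2}>\frac{306}{1024}>\frac{10}7k_0$, and \eqref{eq:Z} gives $Z\leq k_0y^{10/7}$. The left side of \eqref{eq:last} is at most
\[
\frac{135}{512}\,y^{2/7}\leq\frac{135}{512}\cdot\frac{6+y^2}7\leq\frac{126}{512}\left(1+\frac37y^2\right),
\]
and the last expression is the right side of \eqref{eq:last}.
\end{proof}

\section{The case $p<2$ -- Proof of Theorem \ref{thm:main}}

For $N\geq4$ the next proposition is contained in \cite[Proposition 8.1]{DGLL}. To cover $N=3$, we observe that the key inequality of that paper is reversed when $p<2$.

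\begin{proposition}\label{prop:low}
If $N\geq3$ and $1<p<2$, then \eqref{eq:PS} is false.
\end{proposition}

\begin{proof}
Let $v\geq0$ be nonincreasing, Lipschitz and compactly supported in $[0,\infty)$, and let $u=v\,(r/S)^\beta$. Then
\[
u^pS^{N-1}=v^pr^{N-1},\qquad |u'|^pS^{N-1}=(|v'|+d)^pr^{N-1},\qquad d=\beta\left(\coth r-\tfrac1r\right)v\geq0 .
\]
The function $t\mapsto(t+d)^p-t^p$ is concave on $[0,\infty)$. We bound it at $t=|v'|$ by its tangent at $t=\beta v/r$, and we integrate by parts. The result is
\[
\int_0^\infty(|u'|^p-\beta^pu^p)S^{N-1}dr\leq\int_0^\infty\left(|v'|^p+\beta^{p-1}R_Nv^p\right)r^{N-1}dr,
\]
where
\[
R_N=(p-1-\beta)\left(r^{-p}-C^{p-2}S^{-p}\right)+\beta\left(\coth^{p-2}r-1\right).
\]
Both terms of $R_N$ are negative, since $p-1<1<\beta$. So $R_N<0$ everywhere, and $R_N\leq-c_0<0$ on $(0,1]$. Moreover,
\[
u^{p^*}S^{N-1}=v^{p^*}(r/S)^{(N-1)\nu}r^{N-1}\geq v^{p^*}(1-c_1r^2)r^{N-1}.
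\]
Let $U=(1+r^{p'})^{-\alpha}$. Take $v=(\varepsilon^{-\alpha}U(r/\varepsilon)-t)_+$ and let $t\downarrow0$. The integral $\int U^{p^*}r^{N+1}dr$ is finite, because $N>2(p-1)$. So \eqref{eq:rad} would give, for small $\varepsilon$ and some $c_2,c_3>0$,
\[
\int_0^\infty|U'|^pr^{N-1}dr-c_2\varepsilon^p\geq K_p\left(\int_0^\infty U^{p^*}r^{N-1}dr-c_3\varepsilon^2\right)^{p/p^*}.
\]
There is equality at $\varepsilon=0$. As $p<2$, this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\mathcal I$ be the set of $p\in(1,N)$ for which \eqref{eq:PS} holds. It is closed in $(1,N)$, since for fixed $u\in C_c^\infty(\HH)$ both sides are continuous in $p$. By Proposition \ref{prop:low}, $\mathcal I\subset[2,N)$. By Theorem \ref{thm:mono} with $h=N-1$, $p\in\mathcal I$ implies $[p,N)\subset\mathcal I$. If $N=3$, then $2\in\mathcal I$ by \cite{BFL}. If $N\geq4$, then $2\notin\mathcal I$ by \cite{Heb,TT}, and $\frac{4N}{2N-1}\in\mathcal I$ by Proposition \ref{prop:up}.
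\end{proof}

\section{Large dimensions -- Proof of Theorem \ref{thm:asym}}

\subsection{The constant $\mathfrak c$.}
Put $\Theta_1=1+\frac12\ln\pi<2$, so that $\mathfrak c=4(\Theta_1-\Theta_0)$. If $f=\sqrt y\,\phi$ is in $C_c^\infty(0,\infty)$ and $\int f^2=1$, then $\cH(f)=\int y\phi'^2dy$ and
\begin{equation}\label{eq:sup}
f(y)^2\leq2\int_y^\infty t|\phi\phi'|\,dt\leq2\sqrt{\cH(f)} .
\end{equation}
So $\int f^2\ln f^2\leq\ln(2\sqrt{\cH(f)})$, and $\Theta_0$ is finite. Next take $\phi=e^{-y^2/4}$, with a logarithmic cutoff at $0$ and a cutoff at infinity. This gives $\Theta_0\leq\frac12(3+\gamma_E-\ln2)$, where $\gamma_E$ is Euler's constant. Thus $\mathfrak c\geq2(\ln2\pi-1-\gamma_E)>\frac12$.

Fix $c>0$ and let $p=2+\delta$ with $\delta=\frac c{N\ln N}$. We show that for large $N$, \eqref{eq:PS} is false if $c<\mathfrak c$ and true if $c>\mathfrak c$. By Theorem \ref{thm:main}, this proves Theorem \ref{thm:asym}. All error terms refer to $N\to\infty$. Note that
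\[
\nu\sim\frac2N,\qquad \delta=o(\nu),\qquad \delta\ln N\sim\frac{c\nu}2,\qquad \epsilon:=\frac\nu{p'}\sim\frac\nu2,\qquad \frac\beta\alpha=1+\epsilon .
\]

\subsection{The problem on the half line.}
Let $z=-\ln\tanh\frac r2$ and $g(z)=uS^\alpha$. Then $S=1/\sinh z$, $C=\coth z$ and $C_z=-S^2$. For $u\geq0$, the inequality \eqref{eq:rad} becomes
\[
\cE(g):=\int_0^\infty\left(|Cg+\nu g_z|^p-(1+\epsilon)^pS^pg^p\right)dz\geq K\|g\|_{p^*}^p,\qquad K=\alpha^{-p}K_p .
\]
Put $x=-\nu g_z/g$ where $g>0$. An integration by parts gives
\begin{equation}\label{eq:ibp2}
-p\int C^{p-1}x\,g^p\,dz=p\epsilon\int C^\delta S^2g^p\,dz .
\end{equation}
Hence
\begin{equation}\label{eq:EV}
\cE(g)=\int\left[C^p\cR(x/C)+\cV\right]g^pdz,
\end{equation}
where
\[
\cV=C^\delta+(1+p\epsilon)S^2(C^\delta-S^\delta)-\left[(1+\epsilon)^p-1-p\epsilon\right]S^p .
\]
The last bracket is $(\frac14+o(1))\nu^2$. By \eqref{eq:S} and Stirling's formula,
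\[
K=(1+\nu)\left(\frac{2\pi(p-1)}N\right)^{\frac p{2N}}\left(1+O(N^{-2})\right).
\]
So whenever $\ell\sim\sqrt\nu$,
\begin{equation}\label{eq:K}
K\ell^{-p/N}=1+\nu\Theta_1+o(\nu).
\end{equation}

\subsection{The case $c<\mathfrak c$.}
Fix $0\leq f\in C_c^\infty(0,\infty)$ with $\int f^2=1$ and $\cH(f)-\int f^2\ln f^2<\Theta_1-\frac c4$. Let $\ell=\sqrt\nu$, $y=z/\ell$ and $g=\ell^{-1/p}f(y)$. Uniformly on the support of $f$, we have
\[
\cV=1+\nu\left(\frac c4-\frac1{4y^2}\right)+o(\nu),\qquad f^pC^p\cR(x/C)\leq(1+o(1))\,\nu f'^2 ,
\]
the second bound by Taylor's formula. Also
\[
\|g\|_{p^*}^p=\ell^{-p/N}\left(\int f^p\right)\left(1+\nu\int f^2\ln f^2+o(\nu)\right),\qquad \int f^p\to1 .
\]
By \eqref{eq:EV} and \eqref{eq:K}, for large $N$,
\[
\frac{\cE(g)}{K\|g\|_{p^*}^p}\leq1+\nu\left(\cH(f)-\int f^2\ln f^2+\frac c4-\Theta_1\right)+o(\nu)<1 .
\]

\subsection{The case $c>\mathfrak c$.}
Fix $\vartheta\in(0,\frac12)$ with $2\vartheta c>\mathfrak c$, and let $z_0=N^{-\vartheta}$. Then $\nu^2z_0^{-2}=o(\delta)$. The error terms below do not depend on the function $u$.

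\smallskip
\emph{Step 1: a gradient bound.}
Let $n=\frac{N-1}{p-1}$ and $\mathsf G(r)=\int_r^\infty\sinh^{-n}t\,dt$. Write an admissible function as $u=\phi(\mathsf G)$. Then $\int|u'|^pS^{N-1}dr=\int_0^\infty|\phi'|^p$. We replace $\phi$ by its least concave majorant. By Jensen's inequality this does not increase the Dirichlet integral, and it does not decrease $u$. So it is enough to prove \eqref{eq:rad} for the new function.

Now $u$ is a multiple of $\mathsf G$ for large $r$, so $g$ vanishes at $z=0$ like $z^{n-\alpha}$, and $n-\alpha>2$. By concavity, $|u'|/u\leq|\mathsf G'|/\mathsf G\leq n\coth r$. Since $\nu n\to2$, this gives
\[
0\leq D:=Cg+\nu g_z=\nu S\,\frac{|u'|}u\,g\leq3Cg .
\]

\emph{Step 2: localization.}
Choose Lipschitz functions $\chi_1,\chi_2\geq0$ with $\chi_1^p+\chi_2^p=1$ and $|\chi_i'|=O(1/z_0)$. We require that $\chi_2$ is nondecreasing, that it vanishes on $(0,z_0]$, and that it equals $1$ on $[2z_0,\infty)$. Let $g_i=\chi_ig$.

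We expand $|\chi_iD+\nu\chi_i'g|^p$ around $\chi_iD$ and sum over $i$. The first order terms cancel, because $\sum\chi_i^{p-1}\chi_i'=0$. The remainders vanish outside $[z_0,2z_0]$. On this interval they are $O(\nu^2z_0^{-2})\,g^2(D+g)^\delta=o(\delta)g^p$, by Step 1. Thus
\[
\cE(g)\geq\sum_{i=1}^2\left(\cE(g_i)-\delta\int_{z_0}^{2z_0}g_i^p\,dz\right).
\]
By the Minkowski inequality in $L^{1+\nu}$, $\|g\|_{p^*}^p\leq\|g_1\|_{p^*}^p+\|g_2\|_{p^*}^p$. So it remains to prove, for $i=1,2$,
\begin{equation}\label{eq:piece}
\cE(g_i)-\delta\int_{z_0}^{2z_0}g_i^p\,dz\geq K\|g_i\|_{p^*}^p .
\end{equation}

\emph{Step 3: the function $g_2$.}
Since $D\geq0$ and $\chi_2'\geq0$, the function $x$ associated with $g_2$ satisfies $x\leq C$. By \eqref{eq:EV}, Lemma \ref{lem:R}(iii) and \eqref{eq:cyl},
\[
\cE(g_2)\geq\int|g_2+\nu(g_2)_z|^pdz+\int(\cV-1)g_2^pdz\geq K\|g_2\|_{p^*}^p+\int(\cV-1)g_2^pdz .
\]
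For $z\geq z_0$ we have $S\leq1/z_0$ and $\ln C\geq\frac{S^2}{2(1+S^2)}\geq\frac14z_0^2S^2$. Hence
\[
\cV-1\geq\delta\ln C-2\nu^2S^2\geq\frac\delta2\ln C .
\]
This is nonnegative, and it is at least $\delta$ on $[z_0,2z_0]$. So \eqref{eq:piece} holds for $i=2$.

\smallskip
\emph{Step 4: the function $g_1$.}
We may assume $\int g_1^p=1$. Let $x$ now be associated with $g_1$, and put $A=(1+\epsilon)C\geq1$ and $\tilde x=x+\epsilon C$. By Lemma \ref{lem:R}(i),
\[
|C-x|^p=|A-\tilde x|^p\geq A^p-pA^{p-1}\tilde x+\tilde x^2 .
\]
Using \eqref{eq:ibp2}, and then $C^p-S^p\geq C^\delta$, we get
\begin{align*}
\cE(g_1)&\geq\int\left\{(1+\epsilon)^{p-1}\left[(1+\epsilon)(C^p-S^p)-p\epsilon C^\delta\right]+\tilde x^2\right\}g_1^pdz\\
&\geq\int\left\{\left(1-(p-1)^2\epsilon^2\right)C^\delta+\tilde x^2\right\}g_1^pdz .
\end{align*}
On the support of $g_1$ we have $C\geq\frac12N^\vartheta$, so $C^\delta\geq1+\frac{\vartheta c}2\nu+o(\nu)$. With $F=g_1^{p/2}$ and $m=\frac{p-1}2$,
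\[
\frac{p^2}{4\nu^2}\int\tilde x^2g_1^pdz=\int(F_z-mCF)^2dz=\int\left[F_z^2+(m^2C^2-mS^2)F^2\right]dz\geq\cH(F),
\]
because $m^2-m\geq-\frac14$ and $S\leq1/z$. Put $\ell^2=\frac{4\nu}{p^2(1+2\nu)}$ and $F(z)=\ell^{-1/2}f(z/\ell)$. Then $f\in H^1_0(0,N)$ and $\int f^2=1$. We have shown that
\begin{equation}\label{eq:g1}
\cE(g_1)-\delta\geq1+\frac{\vartheta c}2\nu+\nu(1+2\nu)\cH(f)+o(\nu).
\end{equation}

We claim that, uniformly in such $f$,
\begin{equation}\label{eq:log}
\|f^2\|_{1+\nu}\leq1+\nu\left(\cH(f)-\Theta_0\right)+o(\nu).
\end{equation}
By density, \eqref{eq:sup} and the inequality which defines $\Theta_0$ apply to $f$. If $\cH(f)>N^2$, then $\|f^2\|_{1+\nu}\leq(2\sqrt{\cH(f)})^\nu\leq\frac\nu2\cH(f)$, and \eqref{eq:log} follows. If $\cH(f)\leq N^2$, then $f^2\leq2N$. By splitting the interval $(0,N)$ according to whether $f\leq1/N$, we see that $\int f^2\ln^2f^2=O(\ln^2N)$. Since $e^t\leq1+t+t^2$ for $t\leq1$,
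\[
\int f^{2+2\nu}\leq1+\nu\int f^2\ln f^2+O(\nu^2\ln^2N)\leq1+\nu\left(\cH(f)-\Theta_0\right)+o(\nu).
\]
Now \eqref{eq:log} follows from $(1+t)^{1/(1+\nu)}\leq1+\frac t{1+\nu}$ and $\cH(f)\geq0$.

Finally, \eqref{eq:K}, \eqref{eq:log} and $\Theta_1<2$ give
\[
K\|g_1\|_{p^*}^p=K\ell^{-p/N}\|f^2\|_{1+\nu}\leq1+\frac{\mathfrak c}4\nu+\nu(1+2\nu)\cH(f)+o(\nu).
\]
We compare this with \eqref{eq:g1}. Since $\frac{\vartheta c}2>\frac{\mathfrak c}4$, \eqref{eq:piece} holds for $i=1$ when $N$ is large. This completes the proof of Theorem \ref{thm:asym}. \qed

\end{document}
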